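\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ind}{\operatorname{Ind}}

\begin{document}
\title[$L^p$ bimodules and index]{$L^p$ BIMODULES AND THE JONES INDEX}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the bimodules over two arbitrary von Neumann algebras which are left and right noncommutative $L^p$ modules for two equivalent bimodule norms, where $0<p\le\infty$, $p\ne2$. The classifying data, a correspondence and an operator-valued weight, do not depend on $p$, and they determine the best constants in the equivalence. For infinite-dimensional factors the distortion between the norms is a Jones--Kosaki index raised to the power $|1/p-1/2|$. In general, any distortion below $2^{|1/p-1/2|}$ forces the algebras to be Morita equivalent, and this bound is optimal. The bimodule theorem of Junge and Sherman is a special case of distortion one.
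\end{abstract}

\maketitle

\section{Introduction}

Hilbert space representations of a von Neumann algebra and self-dual Hilbert C*-modules over it are two members of one family. Junge and Sherman \cite{JS} supplied the others: modules with an $L^{p/2}$-valued inner product, which they identified with columns of noncommutative $L^p$ spaces. The one-sided theory hardly depends on $p$, but the two-sided theory does. They proved that if a faithful bimodule is a left $L^p$ $\cM$-module and a right $L^p$ $\cN$-module, with a single norm, then $\cM$ and $\cN$ are Morita equivalent, and away from a common abelian summand the two actions are commutants of each other. Their theorem assumes that $1<p<\infty$, $p\neq2$, that the algebras are $\sigma$-finite, and that the modules are countably generated.

This leaves no room for subfactors, although a subfactor $\cN\subset\cM$ of type $\mathrm{II}_1$ provides two obvious inner products on $L^p(\cM)$, namely $\xi\eta^*$ and $E(\xi^*\eta)$. What goes wrong is only that the two norms are different. We therefore ask which bimodules appear when the norms are merely equivalent, and how far apart the norms must then be. The second question is measured by the \textit{distortion}
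$$D=\sup_{\xi\ne0}\frac{\|\xi\|_L}{\|\xi\|_R}\cdot\sup_{\xi\ne0}\frac{\|\xi\|_R}{\|\xi\|_L}.$$

We answer both questions for all von Neumann algebras and all $0<p\le\infty$, $p\ne2$. Every such bimodule comes from a unique correspondence equipped with an operator-valued weight, the same pairs occur for every $p$, and each supremum above is given by an exact formula (Theorem \ref{T:main}). For infinite-dimensional factors the formula becomes
$$D=(\Ind E)^{|1/p-1/2|},$$
with $E$ a conditional expectation determined by the bimodule, so the possible distortions are described by Jones' theorem (Theorem \ref{T:factor}). For arbitrary algebras, the conclusions of Junge and Sherman about centers, commutants and Morita equivalence hold whenever $D<2^{|1/p-1/2|}$, and they can fail at that value (Theorems \ref{T:rigid} and \ref{T:morita}). In particular none of their restrictions is needed, apart from $p\ne2$.

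The proof in \cite{JS} rests on the equality case of Clarkson's inequality and on the structure of $L^p$ isometries \cite{S}, which are not available once $D>1$. We use analytic continuation of modular groups instead. Our definition is modelled on the bi-Hilbertian C*-bimodules of Kajiwara, Pinzari and Watatani \cite{KPW}, and at $p=\infty$ the classification is a von Neumann algebraic relative of their index theory; see also \cite{BDH}. The closest results we know for finite $p$ are those of Junge, Ruan and Sherman \cite{JRS}, who extract a conditional expectation from a 2-isometry of $L^p$ spaces, and of Gao, Junge and LaRacuente \cite{GJL}, who compute the Pimsner--Popa index \cite{PP} of $\mathrm{II}_1$ subfactors and finite-dimensional inclusions from R\'enyi entropies.

As in \cite{KPW}, both actions are required to be contractive for both norms. This is automatic when the norms agree. We do not treat actions which are only bounded.

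\section{Module maps between columns}

We begin with conventions. No countability condition is placed on algebras or modules. Weights and operator-valued weights are normal and semifinite. Left and right supports are written $s_L$ and $s_R$, and $s(\chi)$ is the support of a weight. The exponent $p$ lies in $(0,\infty]\setminus\{2\}$, and $r$ is always defined by
$$\frac1r=\left|\frac1p-\frac12\right|.$$

We use Haagerup's spaces $L^q(\cL)$, which consist of $\tau$-measurable operators affiliated with the core $(\widetilde\cL,\tau)$; see \cite{Te}. A weight $\chi$ on $\cL$ is identified with its density, a positive self-adjoint operator affiliated with $\widetilde\cL$, and $\Tr$ is the evaluation functional on $L^1(\cL)$. The density of an unbounded weight is not $\tau$-measurable, so we sometimes compute in the larger *-algebra $LS(\widetilde\cL)$ of locally measurable operators \cite{Y}. These are the affiliated operators which become measurable in Segal's sense on each member of some central partition of unity. Sums and products in either algebra are the closures of the algebraic ones.

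Let $H$ be a Hilbert space with a normal unital right action of $\cN$. Its \textit{linking algebra} $\cL$ is the commutant of the right action on $H\oplus L^2(\cN)$. If $e$ and $f$ are the projections onto the two summands, then $f$ has central support one, $f\cL f=\cN$, and $H=eL^2(\cL)f$. Put
$$\cP=e\cL e,\qquad H^p_R=eL^p(\cL)f,\qquad \langle\xi,\eta\rangle=\xi^*\eta\in L^{p/2}(\cN).$$
Recall that a right $L^p$ $\cN$-module is a right module with an $L^{p/2}(\cN)$-valued inner product, complete for the (quasi)norm $\|\langle\xi,\xi\rangle\|_{p/2}^{1/2}$, and self-dual if $p=\infty$. We say ``norm'' also when $p<1$. The following facts come from \cite{JS}, numbered as in the arXiv version, and for $p=\infty$ from \cite{Pa}.

\begin{itemize}
\item[(M1)] Every right $L^p$ $\cN$-module is isomorphic to some $H^p_R$ (Theorem 3.5). The bounded module maps $H^p_R\to K^p_R$ are the left multiplications by bounded module maps $H\to K$, with the same norm (Proposition 6.1 and the remark after its corollaries).
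\item[(M2)] For $p<2$, every bounded right $\cL$-module map $L^2(\cL)\to L^p(\cL)$ is left multiplication by an element of $L^r(\cL)$ (Theorem 2.5; see also \cite{Pv}).
\item[(M3)] For $\omega\in\cM_*^+$, the set $\omega^{1/r}\cM$ is dense in $s(\omega)L^r(\cM)$ (Lemma 2.2).
\end{itemize}

We need (M2) for columns, and here some care is required. If $\cN=\mathbb C$, all the spaces $H^p_R$ are equal to $H$ and every bounded operator is a module map, whether or not it lies in a Schatten class. (So \cite[Corollary 6.3]{JS} has to be modified for finite algebras; we do not use it.) The right replacement for the $L^r$ norm is a Ky Fan norm. For a weight $\chi$ on $\cL$, set
$$\|\chi\|_f=\sup\{\chi(g): g\in\cL\text{ a projection},\ g\precsim f\}.$$

\begin{lemma}\label{T:kyfan}
Let $p<2$, and let $f\in\cL$ be a projection with central support one.
\begin{enumerate}
\item[(i)] If $\|\chi\|_f<\infty$, then $\chi^{1/r}\in LS(\widetilde\cL)$, and left multiplication by $\chi^{1/r}$ maps $L^2(\cL)f$ into $L^p(\cL)f$ with norm $\|\chi\|_f^{1/r}$.
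\item[(ii)] Every bounded right $f\cL f$-module map $S:L^2(\cL)f\to L^p(\cL)f$ is left multiplication by a unique element of $LS(\widetilde\cL)$. Its polar decomposition is $v\chi^{1/r}$, where $v\in\cL$ and $\chi$ is a weight with $\|\chi\|_f<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
The left supports of the vectors in $L^2(\cL)f$ have join $1$, which gives uniqueness. Both $\|\chi\|_f$ and $\|S\|^r$ are additive over central partitions of unity, the latter because $S$ acts diagonally from an $\ell^2$ sum to an $\ell^p$ sum. So we may assume either that $f$ is properly infinite, or that $\cL$ has a faithful trace $\tr$ with $\tr(f)<\infty$.

Suppose $f$ is properly infinite. Every $\sigma$-finite projection is then subequivalent to $f$ \cite[Theorem 6.3.4]{KR}, so $\|\chi\|_f=\chi(1)$. Statement (i) is H\"older's inequality, with equality at $\chi^{1/2}w$, where $ww^*=s(\chi)$ and $w^*w\le f$. For (ii), given $\xi\in L^2(\cL)$ choose a partial isometry $w$ with $ww^*\ge s_R(\xi)$ and $w^*w\le f$, and put $\widetilde S(\xi)=S(\xi w)w^*$. If $y\in\cL$ and $w_1$ is such a choice for $\xi y$, then $\xi yw_1=\xi w\,(w^*s_R(\xi)yw_1)$, whence
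$$S(\xi yw_1)w_1^*=S(\xi w)w^*s_R(\xi)y.$$
Taking $y=1$ shows that $\widetilde S$ is well defined, hence linear, and that $\widetilde S(\xi)=\widetilde S(\xi)s_R(\xi)$. The same identity then shows that $\widetilde S$ is an $\cL$-module map. It is bounded and extends $S$, so (M2) applies.

\medskip

Now suppose $\tr(f)<\infty$. We have $\widetilde\cL=\cL\,\overline\otimes\,L^\infty(\mathbb R)$, the density of $\tr$ is affiliated with the center, and $x\mapsto x\tr^{1/q}$ identifies the tracial $L^q$ space with Haagerup's. Every weight is $\chi=\tr(b^r\,\cdot\,)$ for a positive self-adjoint $b$ affiliated with $\cL$, and $\chi^{1/r}=b\tr^{1/r}$. We work in the tracial picture. Put
$$q_t=1_{(t,\infty)}(b),\qquad \Lambda(t)=\sup\{\tr(g):g\precsim f,\ g\precsim q_t\},\qquad I(b)=\int_0^\infty\Lambda(t)\,d(t^r).$$

Let $b$ be locally measurable and $g\precsim f$. The projection $1_{(t,\infty)}(|bg|)$ lies under $g$ and meets $1-q_t$ trivially, so its trace is at most $\Lambda(t)$. Also $\tr(gq_tg)\le\tr(s_R(q_tg))\le\Lambda(t)$. Integrating,
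\begin{equation}\label{E:upper}
\|bg\|_r^r\le I(b),\qquad \tr(gb^rg)\le I(b).
\end{equation}
H\"older's inequality with $g=s_L(\xi)$ gives $\|b\xi\|_p\le I(b)^{1/r}\|\xi\|_2$ for $\xi\in L^2f$.

For bounded $b$ these estimates are sharp. Indeed, let $t_1>\dots>t_n>0$, and set $t_{n+1}=0$, $q_{t_0}=0$. By the comparison theorem we can successively choose $g_j\le q_{t_j}-q_{t_{j-1}}$ so that $g_1+\dots+g_j$ is subequivalent to $f$, equals $q_{t_j}$ on some central summand, and is equivalent to $f$ on the complement. Its trace is then $\Lambda(t_j)$. The operator $b_0=\sum t_j(q_{t_j}-q_{t_{j-1}})$ is a function of $b$, is dominated by $b$, and commutes with $g=\sum g_j$. Hence both left-hand sides in \eqref{E:upper} are at least
$$\tr(b_0^rg)=\sum_j(t_j^r-t_{j+1}^r)\Lambda(t_j),$$
and the supremum of these sums is $I(b)$. Testing on $\xi=|bg|^{r/2}w$, with $ww^*=g$ and $w^*w\le f$, we see that multiplication by $b$ has norm exactly $I(b)^{1/r}$.

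For general $b$, let $b_n=\min(b,n)$. Then $I(b_n)\nearrow I(b)$, so $\|\chi\|_f=I(b)$. Suppose this is finite, so that $\Lambda(t)\to0$. If $z_t$ is the largest central projection with $q_tz_t\precsim f$, then $\tr(f(1-z_t))\le\Lambda(t)$. Thus $z_t\nearrow1$, and $b$ is locally measurable, as is $b\tr^{1/r}$. Since $\|b_n\xi\|_p\le\|b\xi\|_p$, statement (i) follows.

For (ii), note that $L^2f\subset L^pf$ continuously. Let $k$ be the restriction of $S$ to $\{\xi:S\xi\in L^2f\}$. This is a closed operator on $L^2f$ commuting with the right action. It is densely defined, because $\xi\,1_{[0,n]}(|S\xi|)$ is always in its domain. So $k$ is affiliated with $\cL$; let $k=vb$ be its polar decomposition. Writing $b_n=bc_n$ with $c_n$ a contractive function of $b$, we have
$$\|b_n\xi\|_p=\|S(c_n\xi)\|_p\le\|S\|\,\|\xi\|_2.$$
Therefore $I(b)\le\|S\|^r$. By (i), multiplication by $vb$ is bounded, and it agrees with $S$ on a dense set.
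\end{proof}

The next lemma moves a density from one side of a vector to the other. Let $\chi$ be a weight on $\cL$ and $\nu\in\cL_*^+$, with $s(\nu)\le f$. The spatial derivative \cite{C} is the nonsingular positive operator $\Delta$ on $H_0=s(\chi)L^2(\cL)s(\nu)$ given by
$$\Delta^{it}h=\chi^{it}h\nu^{-it}.$$

\begin{lemma}\label{T:move}
Suppose $p<2$ and $\|\chi\|_f<\infty$. For $h,h'\in H_0$,
$$\chi^{1/r}h=h'\nu^{1/r}\iff h\in\operatorname{dom}\Delta^{1/r}\ \text{ and }\ h'=\Delta^{1/r}h.$$
\end{lemma}

\begin{proof}
Let $q_1,q_2\in\widetilde\cL$ be the spectral projections of $\chi$ and $\nu$ for $[1/n,n]$. We have $\tau(q_2)<\infty$, and the singular values of $h$ are $\mu_t(h)=t^{-1/2}\|h\|_2$ \cite{FaK}. So $h\mapsto q_1hq_2$ is bounded from $H_0$ into $L^1(\widetilde\cL,\tau)$. For $h\in\operatorname{dom}\Delta^{1/r}$, the functions
$$z\mapsto q_1(\Delta^zh)q_2,\qquad z\mapsto(q_1\chi^z)(q_1hq_2)(\nu^{-z}q_2)$$
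are continuous on the strip $0\le\operatorname{Re}z\le1/r$, analytic inside, and equal on the imaginary axis. They therefore agree at $z=1/r$, so that
$$q_1\big(\chi^{1/r}h-(\Delta^{1/r}h)\nu^{1/r}\big)q_2=0.$$
As $n$ is arbitrary, this proves one implication.

The pairs $(h,h')$ with $\chi^{1/r}h=h'\nu^{1/r}$ form a subspace of $H_0\oplus H_0$ which is closed, by Lemma \ref{T:kyfan}, and invariant under $\Delta^{it}\oplus\Delta^{it}$. With $(h,h')$ it thus contains $(F_nh,F_nh')$, where $F_n=1_{[1/n,n]}(\Delta)$. It also contains $(F_nh,\Delta^{1/r}F_nh)$, and right multiplication by $\nu^{1/r}$ is injective on $H_0$. Hence $F_nh'=\Delta^{1/r}F_nh$, and we finish by the closedness of $\Delta^{1/r}$.
\end{proof}

Everything above has a mirror image for left modules. A Hilbert space $H$ with a normal unital left action of $\cM$ has a linking algebra $\cR$, with projections $e_0,f_0$ such that $e_0\cR e_0=\cM$ and $H=e_0L^2(\cR)f_0$. We put
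$$\cQ=f_0\cR f_0,\qquad H^p_L=e_0L^p(\cR)f_0,\qquad[\xi,\eta]=\xi\eta^*.$$
Thus $\cQ$ is the commutant of $\cM$ on $H$, written on the right.

\section{Distorted $L^p$ bimodules}

\begin{definition}\label{D:bimod}
A \textbf{distorted $L^p$ $\cM$-$\cN$ bimodule} is a nonzero bimodule $\fX$, faithful for each action, which is a left $L^p$ $\cM$-module with inner product $[\cdot,\cdot]$ and norm $\|\cdot\|_L$, and a right $L^p$ $\cN$-module with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|_R$, such that
\begin{enumerate}
\item[(i)] $\|m\xi n\|\le\|m\|\,\|\xi\|\,\|n\|$ for both norms, whenever $m\in\cM$, $n\in\cN$;
\item[(ii)] $C_L=\sup_{\xi\neq0}\|\xi\|_L/\|\xi\|_R$ and $C_R=\sup_{\xi\neq0}\|\xi\|_R/\|\xi\|_L$ are finite.
\end{enumerate}
Its \textbf{distortion} is $D(\fX)=C_LC_R$. An isomorphism is a bijective bimodule map preserving both inner products.
\end{definition}

The faithful $L^p$ bimodules of \cite{JS} are those with $C_L=C_R=1$. For them (i) holds automatically, since each action is contractive for its own norm. In most cases of interest it is (ii) that comes for free.

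\begin{proposition}\label{T:auto}
If $\cM$ or $\cN$ has no finite type I summand, then condition \textup{(ii)} follows from the rest of Definition \ref{D:bimod}.
\end{proposition}

\begin{proof}
This is a gliding hump argument; compare the automatic continuity in \cite{Pv}. Say the hypothesis holds for $\cN$. Repeated halving gives orthogonal projections $f_n\in\cN$ such that $1$ is a sum of $2^n$ projections equivalent to $f_n$. If $C_R=\infty$, we can therefore find $\xi_n\in\fX$ and partial isometries $v_n$ with
$$v_n^*v_n=f_n,\qquad\|\xi_n\|_L\le2^{-n},\qquad\|\xi_nv_n\|_R\ge n.$$
The series $\xi=\sum\xi_nv_n$ converges for $\|\cdot\|_L$, and $\xi f_n=\xi_nv_n$. Then $\|\xi\|_R\ge n$ for all $n$, which is absurd. The same argument with the norms exchanged shows that $C_L<\infty$.
\end{proof}

Let $\fX$ be a distorted $L^p$ bimodule, and write $\fX=H^p_R$ by (M1). The left action is a contractive unital homomorphism $\cM\to\cP$, hence a *-homomorphism. It is normal. Indeed, suppose that projections $m_i$ increase to $m$ in $\cM$, and that $\xi=m\xi$ is annihilated by every $m_i$. Then $m_i[\xi,\xi]=0$ for all $i$, so $[\xi,\xi]=m[\xi,\xi]=0$. Thus $H$ is a \textit{faithful correspondence}: a Hilbert space with commuting faithful normal unital actions of $\cM$ and $\cN$. In the same way $\fX=K^p_L$ for a faithful correspondence $K$. So a distorted bimodule amounts to a bounded invertible bimodule map
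\begin{equation}\label{E:S}
S:K^p_L\to H^p_R,
\end{equation}
and by (M1) an isomorphism amounts to a pair of bimodule unitaries intertwining two such maps.

A faithful correspondence gives inclusions $\cM\subset\cP$ and $\cN\subset\cQ$. We recall three theorems of Haagerup about faithful operator-valued weights $T:\cP\to\cM$, writing $\omega T$ for $\omega\circ T$.

\begin{itemize}
\item[(W1)] If $\varphi,\chi$ are faithful weights on $\cM,\cP$ and $\sigma^\chi_t|_{\cM}=\sigma^\varphi_t$, then $\chi=\varphi T$ for a unique $T$ \cite[Theorem 5.1]{H2}.
\item[(W2)] Composition with $T$ preserves modular groups and Connes cocycles \cite[Theorem 4.7]{H1}. Equivalently, $\cM\subset\cP$ extends to a normal inclusion of cores $\widetilde\cM\subset\widetilde\cP$ carrying each weight $\omega$ to $\omega T$.
\item[(W3)] There is a bijection $T\mapsto T^\vee$ onto the faithful operator-valued weights $\cQ\to\cN$, characterized by equality of spatial derivatives (\cite[Theorem 6.13]{H2}, \cite[Section 1]{K}):
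$$(\omega T)^{it}h\nu^{-it}=\omega^{it}h(\nu T^\vee)^{-it},\qquad h\in H,\ \omega\in\cM_*^+,\ \nu\in\cN_*^+.$$
\end{itemize}

In (W3) the left side is computed in the core of $\cL$, the right side in that of $\cR$. The usual statement is for faithful weights, and ours follows on multiplying by cocycles.

\begin{definition}
A \textbf{weighted correspondence} is a pair $(H,T)$, where $H$ is a faithful $\cM$-$\cN$ correspondence and $T:\cP\to\cM$ is a faithful operator-valued weight. With $g$ denoting a projection, we put
$$\lambda(T)=\sup\{\|T(g)\|:g\in\cP,\ g\precsim f\},\qquad\lambda(T^\vee)=\sup\{\|T^\vee(g)\|:g\in\cQ,\ g\precsim e_0\},$$
and call $(H,T)$ \textbf{finite} if both numbers are finite. An isomorphism is a bimodule unitary carrying one operator-valued weight to the other.
\end{definition}

If $g\in\cL$ and $g\precsim f$, then $ege\le s_L(eg)\precsim f$. Hence
\begin{equation}\label{E:lambda}
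\lambda(T)=\sup\{\|\omega T\|_f:\omega\text{ a normal state on }\cM\}.
\end{equation}

Here is the classification.

\begin{theorem}\label{T:main}
Let $\cM$ and $\cN$ be von Neumann algebras and $0<p\le\infty$, $p\ne2$. There is a bijection
$$(H,T)\mapsto\fX^p(H,T)$$
from the isomorphism classes of finite weighted correspondences onto the isomorphism classes of distorted $L^p$ $\cM$-$\cN$ bimodules. The bimodule $\fX^p(H,T)$ is $H^p_R$ for its right inner product and $H^p_L$ for its left inner product, and
$$(C_L^{\,r},C_R^{\,r})=\begin{cases}(\lambda(T),\lambda(T^\vee)),&p>2,\\ (\lambda(T^\vee),\lambda(T)),&p<2.\end{cases}$$
In particular
$$D(\fX^p(H,T))=\big(\lambda(T)\lambda(T^\vee)\big)^{|1/p-1/2|}.$$
For $p=\infty$, the left inner product on $H^\infty_R=e\cL f$ is $[x,y]=T(xy^*)$.
\end{theorem}

\textbf{Examples:}
\begin{itemize}
\item If $\cM=\cP$ and $T$ is the identity, we obtain $eL^p(\cL)f$ with inner products $\xi\eta^*$ and $\xi^*\eta$. The distortion is one.
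\item Let $\cN\subset\cM$ be a $\mathrm{II}_1$ subfactor of finite index, $H=L^2(\cM)$, and $T^\vee$ the trace-preserving expectation. We obtain the bimodule $L^p(\cM)$ of the introduction. By Theorem \ref{T:factor} below, its distortion is $[\cM:\cN]^{1/r}$.
\item Let $\cM=M_n$, $\cN=M_m$, and $H=\mathbb C^n\otimes\ell^2_k\otimes\mathbb C^m$ with $k\le\infty$. Take $T$ and $T^\vee$ to be the partial traces over $\ell^2_k$. Then $\lambda(T)=\min(k,m)$ and $\lambda(T^\vee)=\min(k,n)$. So a finite weighted correspondence may have $T(1)=\infty$.
\end{itemize}

\section{Proof of Theorem \ref{T:main}}

The main work is for $p<2$. The remaining exponents follow by duality.

\medskip

\underline{\textit{Case 1: $p<2$}}

Each $\xi\in H^p_L$ factors as
\begin{equation}\label{E:factor}
\xi=\omega^{1/r}h,\qquad\omega\in\cM_*^+,\quad h\in H,\quad\|\xi\|_p=\|\omega\|^{1/r}\|h\|_2.
\end{equation}
Just write the polar decomposition as $\xi=\omega^{1/p}v$ and take $h=\omega^{1/2}v$.

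\begin{proposition}\label{T:iota}
If $\lambda(T)<\infty$, the formula
$$\iota_T(\omega^{1/r}h)=(\omega T)^{1/r}h$$
defines a bimodule map $\iota_T:H^p_L\to H^p_R$ of norm $\lambda(T)^{1/r}$.
\end{proposition}

\begin{proof}
For $a\in L^r(\cM)$, let $\hat a$ be its image under the inclusion of cores in (W2). If $a=v\omega^{1/r}$ is the polar decomposition, then $\hat a=v(\omega T)^{1/r}$, which is locally measurable by \eqref{E:lambda} and Lemma \ref{T:kyfan}. For $m_1,m_2\in\cM$ we have $(m_1am_2)^\wedge=m_1\hat am_2$, both sides being the closure of the same product.

Suppose that a finite sum $\sum a_jh_j$ vanishes in $H^p_L$. With $b=(\sum a_ja_j^*)^{1/2}$ we can write $a_j=bx_j$, where $x_j\in s(b)\cM$. Then $\sum x_jh_j=0$, so $\sum\hat a_jh_j=\hat b\sum x_jh_j=0$. Therefore $ah\mapsto\hat ah$ is a well-defined bimodule map. By Lemma \ref{T:kyfan} and \eqref{E:factor}, its norm is the supremum of $\|\omega T\|_f^{1/r}$ over normal states $\omega$. This is $\lambda(T)^{1/r}$ by \eqref{E:lambda}.
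\end{proof}

The heart of the matter is that there are no other maps. The next statement should be compared with \cite[Theorem 2]{JRS}, which concerns 2-isometries. The periodicity argument in its proof is a version of the fact that a one-parameter group is determined by its analytic generator, used for a similar purpose in \cite[Section 4]{H1}.

\begin{proposition}\label{T:key}
Let $H,K$ be faithful correspondences, and let $S:K^p_L\to H^p_R$ be a bounded injective bimodule map with dense range. There are a unique bimodule unitary $u:K\to H$ and a unique faithful operator-valued weight $T:\cP\to\cM$ with $\lambda(T)<\infty$ such that
\begin{equation}\label{E:form}
S(\omega^{1/r}\kappa)=(\omega T)^{1/r}u\kappa,\qquad\omega\in\cM_*^+,\ \kappa\in K.
\end{equation}
\end{proposition}

\begin{proof}
For the moment let $\cL$ be the linking algebra of the right module $K\oplus H$, and let $\pi_K,\pi_H:\cM\to\cL$ be the two left actions. For $a\in L^r(\cM)$, the map $\kappa\mapsto S(a\kappa)$ is a bounded right module map from $K$ to $H^p_R$. Extend it by zero to $L^2(\cL)f$. By Lemma \ref{T:kyfan} it is multiplication by some $J(a)\in LS(\widetilde\cL)$, and by uniqueness
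\begin{equation}\label{E:J}
J(m_1am_2)=\pi_H(m_1)J(a)\pi_K(m_2).
\end{equation}
For $\omega\in\cM_*^+$, write the polar decomposition as
$$k_\omega=J(\omega^{1/r})=u_\omega\chi_\omega^{1/r}.$$
As $S$ is injective, $k_\omega\kappa=0$ if and only if $s(\omega)\kappa=0$. By (M3) and \eqref{E:factor}, $\omega^{1/r}K$ is dense in $s(\omega)K^p_L$, so $k_\omega K$ is dense in $s(\omega)H^p_R$. It follows that
\begin{equation}\label{E:supp}
u_\omega^*u_\omega=\pi_K(s(\omega)),\qquad u_\omega u_\omega^*=\pi_H(s(\omega)).
\end{equation}

Now take two functionals $\omega_1,\omega_2$, and abbreviate the associated objects to $s_j,k_j,u_j,\chi_j$. Let $y\in s_1\cM s_2$ be entire for the group of isometries
$$\alpha_t(y)=\omega_1^{it/r}y\,\omega_2^{-it/r}.$$
Such elements are $\sigma$-weakly dense, and they are permuted by each $\alpha_z$, $z\in\mathbb C$. We have $\omega_1^{1/r}y=\alpha_{-i}(y)\omega_2^{1/r}$. Apply $J$ to this identity and to its adjoint, and in the second case take adjoints again. By \eqref{E:J},
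\begin{equation}\label{E:twist}
k_1\pi_K(y)=\pi_H(\alpha_{-i}(y))k_2,\qquad k_1^*\pi_H(y)=\pi_K(\alpha_{-i}(y))k_2^*.
\end{equation}
Combining the two,
\begin{equation}\label{E:square}
|k_1|^2\pi_K(y)=\pi_K(\alpha_{-2i}(y))|k_2|^2.
\end{equation}
Let $q_j$ be the spectral projection of $|k_j|$ for $[1/n,n]$, and consider
$$F(z)=(q_1|k_1|^{-iz})\,\pi_K(\alpha_z(y))\,(|k_2|^{iz}q_2).$$
This is an entire $\widetilde\cL$-valued function, bounded on horizontal strips. Equation \eqref{E:square}, applied to $\alpha_z(y)$, says that $F(z-2i)=F(z)$. So $F$ is constant by Liouville's theorem.

We use this twice, letting $n\to\infty$ each time. From $F(rt)=F(0)$ and density of the entire elements,
\begin{equation}\label{E:cov}
\chi_1^{it}\pi_K(y)\chi_2^{-it}=\pi_K(\omega_1^{it}y\,\omega_2^{-it}),\qquad y\in s_1\cM s_2,\ t\in\mathbb R.
\end{equation}
From $F(-i)=F(0)$ we get $|k_1|\pi_K(y)=\pi_K(\alpha_{-i}(y))|k_2|$. Substitute this in the first half of \eqref{E:twist} and cancel $|k_2|$, using \eqref{E:supp}. The result is
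\begin{equation}\label{E:unit}
u_1\pi_K(y)=\pi_H(y)u_2,\qquad y\in s_1\cM s_2.
\end{equation}

If $s_2\le s_1$, then \eqref{E:unit} with $y=s_2$ gives $u_1\pi_K(s_2)=u_2$. The supports of normal functionals form a directed set with supremum $1$. So the $u_\omega$ are the restrictions of a single unitary $u:K\to H$ of right modules, and $u$ intertwines the left actions by \eqref{E:unit} and normality. We use $u$ to identify $K$ with $H$. Then $\chi_\omega$ is a weight on $\cP$ with support $s(\omega)$, and $S(\omega^{1/r}h)=\chi_\omega^{1/r}h$.

Choose $\varphi_j\in\cM_*^+$ whose supports are orthogonal with sum $1$, and form the faithful weights $\varphi=\sum\varphi_j$ on $\cM$ and $\chi=\sum\chi_{\varphi_j}$ on $\cP$. Equation \eqref{E:cov} shows that $\sigma^\chi_t$ restricts to $\sigma^\varphi_t$. By (W1), $\chi=\varphi T$ for a faithful operator-valued weight $T$. For any $\omega\in\cM_*^+$, apply \eqref{E:cov} to $\omega$, $\varphi_j$ and $y=s(\omega)s(\varphi_j)$, and sum over $j$. With (W2) this gives
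$$\chi_\omega^{it}\chi^{-it}=\omega^{it}\varphi^{-it}=(\omega T)^{it}\chi^{-it},$$
so $\chi_\omega=\omega T$. This proves \eqref{E:form}. By Lemma \ref{T:kyfan}, $\|\omega T\|_f\le\|S\|^r\|\omega\|$, so $\lambda(T)<\infty$. Finally, \eqref{E:form} determines $u$ and $T$ through the polar decompositions of the $k_\omega$.
\end{proof}

Propositions \ref{T:iota} and \ref{T:key} have mirror images. A faithful operator-valued weight $U:\cQ\to\cN$ with $\lambda(U)<\infty$ defines a bimodule map
$$\jmath_U:H^p_R\to H^p_L,\qquad\jmath_U(h\nu^{1/r})=h(\nu U)^{1/r},$$
of norm $\lambda(U)^{1/r}$. Every bounded invertible bimodule map $H^p_R\to H^p_L$ is such a map composed with a bimodule unitary.

\begin{proposition}\label{T:inverse}
Let $\lambda(T)<\infty$. Then $\iota_T$ is invertible if and only if $\lambda(T^\vee)<\infty$, and in that case $\iota_T^{-1}=\jmath_{T^\vee}$.
\end{proposition}

\begin{proof}
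Fix $\omega\in\cM_*^+$ and $\nu\in\cN_*^+$, and let $U$ be as above. Define operators $\Delta$ and $\Delta_U$ on $H_0=s(\omega)Hs(\nu)$ by
$$\Delta^{it}h=(\omega T)^{it}h\nu^{-it},\qquad\Delta_U^{it}h=\omega^{it}h(\nu U)^{-it}.$$
For $h,h'\in H_0$, Lemma \ref{T:move} and its mirror image say that
\begin{equation}\label{E:two}
\begin{aligned}
\iota_T(\omega^{1/r}h)=h'\nu^{1/r}&\iff h'=\Delta^{1/r}h,\\
\jmath_U(h'\nu^{1/r})=\omega^{1/r}h&\iff h'=\Delta_U^{1/r}h,
\end{aligned}
\end{equation}
where the conditions on the right include membership in the domain.

If $\lambda(T^\vee)<\infty$, take $U=T^\vee$. Then $\Delta_U=\Delta$ by (W3). As $\omega$, $\nu$ and $h\in\operatorname{dom}\Delta^{1/r}$ vary, the vectors $\omega^{1/r}h$ are dense in $H^p_L$, and the vectors $(\Delta^{1/r}h)\nu^{1/r}$ are dense in $H^p_R$. So $\iota_T$ and $\jmath_U$ are mutually inverse.

Conversely, let $\iota_T$ be invertible. Then $\iota_T^{-1}(h'\nu^{1/r})=\jmath_U((wh')\nu^{1/r})$ for some bimodule unitary $w$ of $H$ and some $U$ with $\lambda(U)<\infty$. By \eqref{E:two}, $w\Delta^{1/r}=\Delta_U^{1/r}$ on $H_0$. Uniqueness of the polar decomposition gives $\Delta=\Delta_U$. This holds for all $\omega$ and $\nu$, so $U=T^\vee$ by (W3).
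\end{proof}

For a finite weighted correspondence, let $\fX^p(H,T)$ be the distorted bimodule obtained by taking $S=\iota_T$ in \eqref{E:S}. Then
$$C_R=\|\iota_T\|=\lambda(T)^{1/r},\qquad C_L=\|\jmath_{T^\vee}\|=\lambda(T^\vee)^{1/r}.$$
By Propositions \ref{T:key} and \ref{T:inverse}, every distorted bimodule is isomorphic to one of these. If bimodule unitaries $v_L,v_R:H\to H_1$ intertwine $\iota_T$ and $\iota_{T_1}$, then $v_R(\omega T)^{1/r}=(\omega T_1)^{1/r}v_L$ for every $\omega$. Comparing polar decompositions, we see that $v_L=v_R$ and that this unitary carries $T$ to $T_1$. This settles the case $p<2$.

\medskip

\underline{\textit{Case 2: $p>2$}}

The conjugate exponent $p'$ lies in $[1,2)$ and has the same $r$. The pairing $(\zeta|\xi)=\Tr(\zeta^*\xi)$ identifies $H^p_R$ with the conjugate dual of $H^{p'}_R$, and $K^p_L$ with that of $K^{p'}_L$. In both cases $(m\zeta n|\xi)=(\zeta|m^*\xi n^*)$. So the adjoint of a bounded invertible bimodule map $K^{p'}_L\to H^{p'}_R$ is a bounded invertible bimodule map $H^p_R\to K^p_L$.

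Every such map $V:H^p_R\to K^p_L$ is an adjoint. For $p<\infty$ this follows from reflexivity. For $p=\infty$, take $\zeta\in K^1_L$ and define $\phi(y)=(\zeta|V(eyf))$ on $\cL$. For each $x\in\cL f$, the functional $n\mapsto\phi(xn)$ is normal on $\cN=f\cL f$, because $V$ is a module map and $\cN\subset\cQ$ is a normal inclusion. If $\phi_s$ is the singular part of $\phi$, then $n\mapsto\phi_s(xn)$ is both singular and normal, hence zero. So $\phi$ is normal on $\cL f$, and $V$ is weak* continuous.

Taking adjoints thus gives a bijection between the isomorphism classes for $p'$ and those for $p$. We define $\fX^p(H,T)$ by identifying $H^p_R$ with $H^p_L$ through $\iota_T^*$, where $\iota_T$ is formed with the exponent $p'$. Then $C_L=\|\iota_T^*\|=\lambda(T)^{1/r}$ and $C_R=\lambda(T^\vee)^{1/r}$.

It remains to compute the left inner product when $p=\infty$, so that $r=2$. Let $x\in e\cL f$ and $\omega\in\cM_*^+$. Since $s_L(x)\precsim f$, the operator $T(xx^*)$ is bounded. Hence $(\omega T)^{1/2}x$ lies in $H$, with squared norm $\omega(T(xx^*))$. For $h\in H$,
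$$(h\,|\,\omega^{1/2}\iota_T^*x)=(\iota_T(\omega^{1/2}h)\,|\,x)=(h\,|\,(\omega T)^{1/2}x).$$
Therefore $\omega([x,x])=\|\omega^{1/2}\iota_T^*x\|_2^2=\omega(T(xx^*))$, and polarization completes the proof. \qed

\section{An application to the index}

Since the classification does not depend on $p$, we may study a finite weighted correspondence $(H,T)$ at $p=\infty$. In this section and the next we write
$$\fY=\fX^\infty(H,T)=e\cL f,\qquad\lambda=\lambda(T),\qquad\lambda^\vee=\lambda(T^\vee),\qquad d=\lambda\lambda^\vee.$$
By Theorem \ref{T:main}, $d=D(\fX^p(H,T))^r$ for every $p\ne2$, and
\begin{equation}\label{E:infty}
\frac1{\lambda^\vee}\|x\|^2\le\|[x,x]\|=\|T(xx^*)\|\le\lambda\|x\|^2,\qquad x\in\fY.
\end{equation}

We next show that the restriction $g\precsim f$ in the definition of $\lambda$ matters only when $\cN$ has small matrix summands. The idea of passing to minimal projections in the bidual is taken from Frank and Kirchberg \cite{FrK}; see also \cite[Section 1.1]{Po}.

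\begin{lemma}\label{T:bounded}
Suppose that $\cN$ has no summand of type $\mathrm I_k$ with $k\le d$. Then $\|T(1)\|=\lambda$. Moreover $T(1)$ is central and invertible in $\cM$, and the conditional expectation $E=T(1)^{-1}T$ satisfies
$$y\le d\,E(y),\qquad y\in\cP_+.$$
\end{lemma}

\begin{proof}
Let $n$ be the least integer greater than $d$. There are orthogonal equivalent projections $f_1,\dots,f_n\in\cN$ such that $1$ is a sum of at most $2n$ projections subequivalent to $f_1$. (On a finite summand of type $\mathrm I_k$, take them of rank $\lfloor k/n\rfloor$. Elsewhere they can be chosen with sum $1$.) So each $f_j$ has central support one in $\cN^{**}$.

The bidual $\fY^{**}$ is a corner of $\cL^{**}$ and, through $\iota_T^*$, a corner of $\cR^{**}$. The two resulting $\cM^{**}$-$\cN^{**}$ bimodule structures agree by separate weak* continuity. Thus $[\cdot,\cdot]$ extends to an $\cM^{**}$-valued inner product with $[xc,y]=[x,yc^*]$ for $c\in\cN^{**}$. The two norms on $\fY^{**}$ are the bidual norms, so the bounds on $\|[x,x]\|$ in \eqref{E:infty} persist.

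Let $\omega$ be a pure state of $\cM$. Its support $m$ is a minimal projection of $\cM^{**}$. On $\fZ=m\fY^{**}$, the equation $[y,y]=|y|^2m$ defines a Hilbertian norm $|\cdot|$, for which the right action of $\cN^{**}$ is a *-representation. Let $y\in\fZ$ be a partial isometry of $\cL^{**}$, and suppose that $y^*y$ is the sum of $k$ nonzero orthogonal projections $g_j$. Then
\begin{equation}\label{E:count}
\lambda\ge|y|^2=\sum_j|yg_j|^2\ge k/\lambda^\vee,\qquad\text{so that }k<n.
\end{equation}
In particular $y^*y$ is a finite sum of minimal projections.

Choose a maximal family of partial isometries $y_j\in\fZ$ with orthogonal ranges and minimal initial projections. By polar decomposition and the last sentence, $x=\sum y_jy_j^*x$ for all $x\in\fZ$. Given $k\le n$ members of the family, say $y_1,\dots,y_k$, we may multiply them on the right by partial isometries of $\cN^{**}$, keeping their ranges, to arrange that $y_j^*y_j\le f_j$. Their sum is then a partial isometry, so $k<n$ by \eqref{E:count}. Hence the whole family has fewer than $n$ members, and this construction yields one partial isometry $y\in\fZ$ with $x=yy^*x$ for all $x\in\fZ$.

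Now let $x_1,\dots,x_l\in\fY$ satisfy $\sum x_ix_i^*\le1$. We have $mx_i=yc_i$, where $c_i=y^*x_i\in\cN^{**}$, and $c=(\sum c_ic_i^*)^{1/2}$ is a contraction. Therefore
$$\omega\Big(T\Big(\sum x_ix_i^*\Big)\Big)=\sum|yc_i|^2=|yc|^2\le|y|^2\le\lambda.$$
This holds for all pure states $\omega$, and the identity of $\cP$ is an increasing limit of sums $\sum x_ix_i^*$. So $\|T(1)\|\le\lambda$. The opposite inequality is clear, and $T(1)$ commutes with the unitaries of $\cM$.

The rest is the usual derivation of the Pimsner--Popa inequality. Any $y\in\cP_+$ dominates $(\|y\|-\varepsilon)xx^*$ for some nonzero partial isometry $x\in\fY$. So \eqref{E:infty} gives $\|y\|\le\lambda^\vee\|T(y)\|$. Apply this to $byb$, with $b=(T(y)+\varepsilon)^{-1/2}$, to obtain $y\le\lambda^\vee T(y)$. Thus $T(1)\ge1/\lambda^\vee$, and $y\le\lambda^\vee T(1)E(y)\le d\,E(y)$.
\end{proof}

Suppose that neither algebra has a finite type I summand. By the lemma and its mirror image, $(H,T)$ is finite exactly when $T(1)$ and $T^\vee(1)$ are bounded, and then
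\begin{equation}\label{E:index}
D(\fX^p(H,T))=\big(\|T(1)\|\,\|T^\vee(1)\|\big)^{1/r}.
\end{equation}
For a faithful normal conditional expectation $E:\cP\to\cM$ between factors, Kosaki's index \cite{K} is the scalar $\Ind E=E^\vee(1)$.

\begin{theorem}\label{T:factor}
Let $\cM$ and $\cN$ be infinite-dimensional factors, and $0<p\le\infty$, $p\ne2$. Up to isomorphism, the distorted $L^p$ $\cM$-$\cN$ bimodules are exactly the $\fX^p(H,cE)$, where $H$ is a nonzero correspondence, $E:\cP\to\cM$ is a conditional expectation of finite index, and $c>0$. The distortion is
$$D=(\Ind E)^{|1/p-1/2|}.$$
Consequently
$$D^r\in\{4\cos^2(\pi/n):n\ge3\}\cup[4,\infty),$$
and all these values occur when $\cM$ and $\cN$ are the hyperfinite $\mathrm{II}_1$ factor.
\end{theorem}

\begin{proof}
By Lemma \ref{T:bounded}, $T=cE$ with $c=T(1)$ a scalar. By (W3), $T^\vee=c^{-1}E^\vee$. Now apply Theorem \ref{T:main} and \eqref{E:index}. The restriction on the values of the index is due to Jones \cite{J} and Kosaki \cite{K}. (To reduce to $\sigma$-finite factors, replace $H$ by $mH$ for a nonzero $\sigma$-finite projection $m\in\cM$; this does not change $E^\vee$.) All the values are realized by the hyperfinite subfactors of \cite{J}.
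\end{proof}

By Proposition \ref{T:auto}, no comparison between the two norms has to be assumed in this theorem.

\section{Morita equivalence}

We return to arbitrary algebras, and examine what happens below the first nontrivial index.

\begin{lemma}\label{T:center}
If $d<2$, the centers of $\cM$ and $\cN$ coincide as algebras of operators on $H$.
\end{lemma}

\begin{proof}
Let $z$ be a central projection of $\cN$, and suppose it is not central in $\cQ$. Then $z$ and $1-z$ have nonzero equivalent subprojections in $\cQ$, which we may take to be subequivalent to $e_0$ in $\cR$. So there are $x_1\in\fY z$ and $x_2\in\fY(1-z)$ for which $[x_1,x_1]$ and $[x_2,x_2]$ are the same nonzero projection. Since $[x_1,x_2]=0$, we have $\|x_1+x_2\|_L^2=2$. On the other hand $z$ is central in $\cN$, so
$$\|x_1+x_2\|_R^2=\max_j\|x_j\|_R^2\le\lambda^\vee.$$
Then \eqref{E:infty} gives $2\le d$, a contradiction. Hence the center of $\cN$ lies in the center of $\cQ$, which acts on $H$ as the center of $\cM$. The other inclusion is symmetric.
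\end{proof}

We can now give the stable form of \cite[Theorem 7.9]{JS}.

\begin{theorem}\label{T:rigid}
Let $\cM$ and $\cN$ be arbitrary von Neumann algebras, let $0<p\le\infty$, $p\ne2$, and let $\fX$ be a distorted $L^p$ $\cM$-$\cN$ bimodule with
$$D(\fX)<2^{|1/p-1/2|}.$$
Then the centers of $\cM$ and $\cN$ act on $\fX$ as the same algebra. If $z$ is the largest central projection for which $z\cM$ and $z\cN$ are both abelian, then $(1-z)\cM$ and $(1-z)\cN$ are each other's commutants on $(1-z)\fX$.
\end{theorem}

\begin{proof}
Write $\fX=\fX^p(H,T)$. Then $d<2$, so Lemma \ref{T:center} identifies the centers. Cutting $\fX$ by a central projection does not increase the distortion. We may write $1-z=z_1+z_2$, where $z_1\cN$ and $z_2\cM$ have no abelian summand. By symmetry it is enough to treat the case where $\cN$ has no abelian summand.

In that case Lemma \ref{T:bounded} provides a conditional expectation $E:\cP\to\cM$ with $y\le d\,E(y)$ for $y\ge0$. Suppose $x\in\cP$ is self-adjoint, $\|x\|=1$ and $E(x)=0$. Then $0\le1\pm x\le d$, so $\|x\|\le d-1<1$, which is impossible. Hence $\cP=\cM$. By the bicommutant theorem also $\cQ=\cN$, and (M1) transfers these equalities to $\fX$.
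\end{proof}

Recall that $\cM$ and $\cN$ are Morita equivalent if some faithful correspondence has $\cP=\cM$.

\begin{theorem}\label{T:morita}
For von Neumann algebras $\cM$, $\cN$ and $0<p\le\infty$, $p\ne2$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\cM$ and $\cN$ are Morita equivalent;
\item[(ii)] there is a faithful $L^p$ $\cM$-$\cN$ bimodule whose two norms are equal;
\item[(iii)] there is a distorted $L^p$ $\cM$-$\cN$ bimodule with $D<2^{|1/p-1/2|}$.
\end{enumerate}
The strict inequality in \textup{(iii)} cannot be weakened, even for factors.
\end{theorem}

\begin{proof}
The first example in Section 3 shows that (i) implies (ii), and (ii) clearly implies (iii). Assume (iii), and let $z$ be as in Theorem \ref{T:rigid}. The correspondence $(1-z)H$ is a Morita equivalence between $(1-z)\cM$ and $(1-z)\cN$. The algebras $z\cM$ and $z\cN$ are the same summand of the common center, so they are isomorphic. This proves (i).

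For sharpness, take $\cM=\mathbb C$ and $\cN=\fX=\mathbb C^2$, with the $\ell^2$ norm on the left and the $\ell^p$ norm on the right. The distortion is $2^{|1/p-1/2|}$, and the algebras are not Morita equivalent. For factors, let $\cN=\cN_0\rtimes_\theta\mathbb Z$ be the discrete decomposition of a factor of type $\mathrm{III}_\mu$, $0<\mu<1$. The subfactor $\cM=\cN_0\rtimes_\theta2\mathbb Z$ has index $2$ and type $\mathrm{III}_{\mu^2}$, so it is not Morita equivalent to $\cN$. By Theorem \ref{T:factor}, the correspondence $L^2(\cN)$ gives a bimodule of distortion $2^{|1/p-1/2|}$.
\end{proof}

\textit{Remark:} One could drop condition (i) of Definition \ref{D:bimod}, keeping (ii). Each action is then a bounded homomorphism into the endomorphism algebra of the other module. We do not know whether the inner products can always be changed so as to restore (i) without increasing the distortion.

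\begin{thebibliography}{KPW}

\bibitem[BDH]{BDH} M. Baillet, Y. Denizeau and J.-F. Havet, \textit{Indice d'une esp\'erance conditionnelle}, Compositio Math. \textbf{66} (1988), 199--236.

\bibitem[C]{C} A. Connes, \textit{On the spatial theory of von Neumann algebras}, J. Funct. Anal. \textbf{35} (1980), 153--164.

\bibitem[FaK]{FaK} T. Fack and H. Kosaki, \textit{Generalized $s$-numbers of $\tau$-measurable operators}, Pacific J. Math. \textbf{123} (1986), 269--300.

\bibitem[FrK]{FrK} M. Frank and E. Kirchberg, \textit{On conditional expectations of finite index}, J. Operator Theory \textbf{40} (1998), 87--111.

\bibitem[GJL]{GJL} L. Gao, M. Junge and N. LaRacuente, \textit{Relative entropy for von Neumann subalgebras}, arXiv:1909.01906.

\bibitem[H1]{H1} U. Haagerup, \textit{Operator valued weights in von Neumann algebras, I}, J. Funct. Anal. \textbf{32} (1979), 175--206.

\bibitem[H2]{H2} U. Haagerup, \textit{Operator valued weights in von Neumann algebras, II}, J. Funct. Anal. \textbf{33} (1979), 339--361.

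\bibitem[J]{J} V. F. R. Jones, \textit{Index for subfactors}, Invent. Math. \textbf{72} (1983), 1--25.

\bibitem[JRS]{JRS} M. Junge, Z.-J. Ruan and D. Sherman, \textit{A classification for 2-isometries of noncommutative $L_p$-spaces}, Israel J. Math. \textbf{150} (2005), 285--314.

\bibitem[JS]{JS} M. Junge and D. Sherman, \textit{Noncommutative $L^p$ modules}, J. Operator Theory \textbf{53} (2005), 3--34; arXiv:math/0301044.

\bibitem[KR]{KR} R. V. Kadison and J. R. Ringrose, \textit{Fundamentals of the theory of operator algebras, II}, Academic Press, 1986.

\bibitem[KPW]{KPW} T. Kajiwara, C. Pinzari and Y. Watatani, \textit{Jones index theory for Hilbert C*-bimodules and its equivalence with conjugation theory}, J. Funct. Anal. \textbf{215} (2004), 1--49.

\bibitem[K]{K} H. Kosaki, \textit{Extension of Jones' theory on index to arbitrary factors}, J. Funct. Anal. \textbf{66} (1986), 123--140.

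\bibitem[Pa]{Pa} W. L. Paschke, \textit{Inner product modules over B*-algebras}, Trans. Amer. Math. Soc. \textbf{182} (1973), 443--468.

\bibitem[Pv]{Pv} D. Pavlov, \textit{Algebraic tensor products and internal homs of noncommutative $L_p$-spaces}, arXiv:1309.7856.

\bibitem[PP]{PP} M. Pimsner and S. Popa, \textit{Entropy and index for subfactors}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{19} (1986), 57--106.

\bibitem[Po]{Po} S. Popa, \textit{Classification of subfactors and their endomorphisms}, CBMS Regional Conference Series in Mathematics 86, Amer. Math. Soc., 1995.

\bibitem[S]{S} D. Sherman, \textit{Noncommutative $L^p$ structure encodes exactly Jordan structure}, J. Funct. Anal. \textbf{221} (2005), 150--166.

\bibitem[Te]{Te} M. Terp, \textit{$L^p$ spaces associated with von Neumann algebras}, notes, University of Copenhagen, 1981.

\bibitem[Y]{Y} F. J. Yeadon, \textit{Convergence of measurable operators}, Proc. Cambridge Philos. Soc. \textbf{74} (1973), 257--268.

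\end{thebibliography}

\end{document}
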